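\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[text={156mm,246mm},centering]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{variant}[equation]{Variant}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remarks*}{Remarks}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
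\newcommand{\pH}{{}^{\mathrm p}\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}

\title[Total Betti numbers under degeneration]{Total Betti numbers of
varieties and exponential sums under degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a linear family of exponential sums containing enough
powers, the sum of all Betti numbers is largest at the general member.
The base may be any affine variety and the coefficients any
constructible complex. Consequently the total degree of a toric
L-function, however degenerate, is at most the normalized volume of its
Newton polytope, unless the polytope is thin. We also obtain a
Kushnirenko inequality for the Betti numbers of subvarieties of a torus
defined by any number of equations, and a Hodge bound for the Frobenius
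slopes of all cohomology groups taken together.
\end{abstract}

\maketitle

\section{Introduction}

A nondegenerate exponential sum has cohomology in a single degree, and
its dimension is given by a formula. When the sum degenerates, its
cohomology spreads over several degrees. The work of Bombieri
\cite{Bom78}, Adolphson--Sperber \cite{AS87}, Katz \cite{Kat01} and
Wan--Zhang \cite{WZ25} bounds how large it can then become. Wan and
Zhang showed that the middle Betti number cannot go up. They treated
the other degrees by hyperplane sections, and each degree added a
further term to their bounds.

We show that, under a mild hypothesis, no further terms are needed.
Every class that appears outside the middle degree is paid for by the
loss of a class in the middle degree. So the formula for the general
member bounds the total cohomology of every member. We now describe the
results.

\subsection{Semicontinuity of the total Betti number}

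Let \(k\) be an algebraically closed field of characteristic \(p>0\),
and let \(\ell\neq p\) be a prime. The coefficient field \(\Lambda\) is
either \(\Ql\), or a finite field of characteristic \(\ell\) containing a
primitive \(p\)-th root of unity. Fix a nontrivial character
\(\psi\colon\mathbb F_p\to\Lambda^\times\). For a regular function
\(f\), write \(\cL(f)=f^*\cL_\psi\) for its Artin--Schreier sheaf. For
\(\cF\in D^b_c(U;\Lambda)\) and \(t>0\), put
\[
B_t(U;\cF)=\sum_i t^i\dim \HH^i_c(U;\cF),\qquad B_c(U;\cF)=B_1(U;\cF).
\]

\begin{definition}
Let \(U\) be an affine variety and let \(m\geq2\) be prime to \(p\). A
finite-dimensional space \(\cV\) of regular functions on \(U\) is
\emph{\(m\)-thick} if it contains \(g_1^m,\dots,g_N^m\) for some
quasi-finite morphism \((g_1,\dots,g_N)\colon U\to\A^N\).
\end{definition}

For example, if \(U\) is closed in an affine space, the polynomials of
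degree at most \(d\) form an \(m\)-thick space whenever \(d\geq m\).

\begin{theorem}[See \S\ref{sec:proof}]\label{thm:main}
Let \(\cV\) be an \(m\)-thick space on an affine variety \(U\), and let
\(\cF\in D^b_c(U;\Lambda)\). Let \(V\subset U\) be the zero locus of
regular functions \(f_1,\dots,f_r\), with \(r\geq0\) and
\(f_j^m\in\cV\). Suppose \((m-1)^{-1}\leq t\leq m-1\). Then, for every
\(f\in\cV\) and for general \(\varphi\in\cV\),
\[
B_t(V;\cF\otimes\cL(f))\leq B_t(U;\cF\otimes\cL(\varphi)).
\]
The same bound holds for \(\sum_i t^i\dim\HH^i(V;\cF\otimes\cL(f))\).
\end{theorem}

Taking \(r=0\) and \(t=1\), we see that the total Betti number is
largest at the general point of \(\cV\). Nothing is assumed about the
singularities of \(U\), or about the perversity or ramification of
\(\cF\).

\begin{remarks*}
\begin{enumerate}[wide,label=(\alph*)]
\item The conditions on \(m\) are needed. On \(\A^1\) the function
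\(0\) has total Betti number \(1\). A general linear function has total
Betti number \(0\), and so does a general quadratic polynomial when
\(p=2\).

\item The proof adds the terms \(a_ig_i^m\) to \(f\) one at a time.
Adding a power of a function to cut down a critical locus is the idea
behind the L\^e--Iomdine formulas for complex singularities
\cite{Iom74,Mas95}. Replacing equations by a sum of squares goes back to
Milnor \cite{Mil64}. Hu and Teyssier \cite{HT25} use a general
Artin--Schreier twist to estimate Euler characteristics. We also rely on
the specialization lemma of \cite{WZ25} (compare \cite{Kat03}). Our
contribution is Proposition~\ref{prop:step}, which shows that each
perturbation loses no cohomology in any degree.
\end{enumerate}
\end{remarks*}

\subsection{Exponential sums}

Let \(\Delta\subset\mathbb R^n\) be an \(n\)-dimensional lattice polytope
containing \(0\). Write \(\Delta^n=n!\Vol(\Delta)\), and let
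\(L(\Delta)\) be the space of Laurent polynomials with support in
\(\Delta\). We call \(\Delta\) \emph{\(m\)-thick} if it contains
\(mu_1,\dots,mu_n\) for some linearly independent
\(u_1,\dots,u_n\in\mathbb Z^n\).

For \(f\in L(\Delta)\) over a finite field, Adolphson and Sperber
\cite{AS87} bounded the total degree of the L-function of \(f\) by
\(2^n(1+2^{(n+1)/n})^n\Delta^n\). Wan and Zhang \cite[\S1.3]{WZ25}
lowered the constant to \(2^n\), for the total Betti number. For a dilate
\(d\Delta\) they obtained the constant \(1+O(1/d)\). The true constant is
\(1\).

\begin{theorem}[See \S\ref{sec:toric}]\label{thm:toric}
Suppose \(\Delta\) is \(m\)-thick, where \(m\geq2\) is prime to \(p\).
Then every \(f\in L(\Delta)\) satisfies
\[
\sum_{j=0}^n (m-1)^j\dim\HH^{n+j}_c(\Gm^n;\cL(f))\leq\Delta^n .
\]
In particular, if \(f\) is defined over a finite field, its L-function
has total degree at most \(\Delta^n\).
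\end{theorem}

When \(\Delta\) is \(m\) times the standard simplex, equality holds for
each of the polynomials \(x_1^m+\dots+x_e^m\), \(0\leq e\leq n\). Thin
polytopes do behave differently; see Variant~\ref{var:thin} and
Example~\ref{ex:thin}.

The paper \cite{WZ25} studies two extremal quantities, both suprema of
total Betti numbers over all \(p\neq\ell\), with \(\Ql\)-coefficients.
For \(E_c(\Delta)\), one considers sums on \(\Gm^n\) whose Newton
polytope at infinity is \(\Delta\). For \(E_c^{\mathrm{ci}}(n,r;d)\), one
considers polynomials of degree \(\leq d\) on varieties of dimension
\(n-r\) cut out in \(\A^n\) by \(r\) equations of degree \(\leq d\). Both
are determined asymptotically there. We find their exact values.

\begin{corollary}\label{cor:exact}
For \(d\geq3\) and \(1\leq r\leq n\), we have
\[
E_c(d\Delta)=n!\Vol(\Delta)\,d^n,\qquad
E_c^{\mathrm{ci}}(n,r;d)=\binom nr d^r(d-1)^{n-r}.
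\]
\end{corollary}

\subsection{Varieties defined by any number of equations}

Kushnirenko's theorem bounds the number of isolated zeros of a system in
\(L(\Delta)\) by \(\Delta^n\). Theorem~\ref{thm:main} gives an analogue
for all the Betti numbers of the zero set. In the next statement the
algebraically closed field \(k\) may have any characteristic. We put
\(m=3\) in characteristic \(2\), and \(m=2\) otherwise.

\begin{theorem}[See \S\ref{sec:varieties}]\label{thm:varieties}
Let \(b(V)\) denote the sum of the Betti numbers of \(V\), with or
without compact supports, with coefficients in \(\Ql\) or
\(\mathbb F_\ell\).
\begin{enumerate}
\item If \(V\subset\Gm^n\) is the zero locus of any family of elements of
\(L(\Delta)\), then \(b(V)\leq m^n\,n!\Vol(\Delta)\).
\item If \(V\subset\A^n\) is the zero locus of any family of polynomials
of degree \(\leq d\), then \(b(V)\leq(md+1)^n\).
\end{enumerate}
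\end{theorem}

\begin{remarks*}
\begin{enumerate}[wide,label=(\alph*)]
\item For \(m=2\), part (i) is an equality when \(V=\Gm^n\) and
\(\Delta\) is the standard simplex. For every \(\Delta\), Khovanskii's
formula \cite{Kho78} shows that a general complex complete intersection
of codimension \(r\) has \(|\chi|=\binom{n-1}{r-1}\Delta^n\). So for each
fixed \(\Delta\), the constant \(2^n\) is optimal up to a factor
\(O(\sqrt n)\).

\item For compact supports and \(r\) equations, the bound of
\cite{WZ25} in case (ii) is \(3^r\binom{n+r-1}{r-1}(2d+1)^n\). For
ordinary cohomology, Zhang \cite{Zha25} proved the bound
\(2(n+1)^{2n+1}(d+1)^n\). Over \(\mathbb C\), Milnor's bound is
\(d(2d-1)^{2n-1}\). Hypersurface sections of a singular variety are
treated in \cite{PZZ26}.

\item Our results stop short of two problems raised in \cite{WZ25}. We
do not determine the optimal coefficient of \(d^n\) in (ii) for a given
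number of equations. We also do not prove independence of \(\ell\): our
bounds are independent of \(\ell\), but we say nothing about the Betti
numbers themselves.
\end{enumerate}
\end{remarks*}

\subsection{Newton polygons in all degrees}

The argument keeps track of Frobenius. In \cite[\S5.4]{WZ25} the Hodge
bound of Adolphson--Sperber is extended to the group \(\HH^n_c\) of a
degenerate toric sum, while the groups above degree \(n\) are left open.
We show that one Hodge polygon bounds all of them at once.

For finite multisets \(A,\Gamma\) of real numbers, write
\(A\succeq\Gamma\) if \(|A|\leq|\Gamma|\) and, for each \(e\leq|A|\), the
sum of the \(e\) smallest elements of \(A\) is at least the corresponding
sum for \(\Gamma\). Thus the polygon with slopes \(A\) lies on or above
the polygon with slopes \(\Gamma\). The Hodge multiset \(\Gamma(\Delta)\)
is defined by
\[
\sum_{\gamma\in\Gamma(\Delta)}T^\gamma=(1-T)^n\sum_u T^{w(u)},\qquad
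w(u)=\inf\{\lambda\geq0: u\in\lambda\Delta\},
\]
where \(u\) runs over the lattice points of the cone spanned by
\(\Delta\). We call \(p\) \emph{good for \(\Delta\)} if some Laurent
polynomial over \(\overline{\mathbb F}_p\) with Newton polytope
\(\Delta\) at infinity is nondegenerate in the sense of \cite{AS89}. All
but finitely many primes are good for \(\Delta\).

\begin{theorem}[See \S\ref{sec:newton}]\label{thm:newton}
Let \(V\subset\Gm^n\) and \(f\) be defined over \(\mathbb F_q\). Let
\(A\) be the multiset of the numbers \(\ord_q(\alpha)-(i-n)/2\), where
\(i\) runs over all degrees and \(\alpha\) over the Frobenius eigenvalues
on \(\HH^i_c(V_{\overline{\mathbb F}_q};\cL(f))\).
\begin{enumerate}
\item Suppose \(V=\Gm^n\) and \(f\in L(\Delta)\). If \(p\) is good for
\(\Delta\), and \(\Delta\) is \(m\)-thick for some \(m\geq2\) prime to
\(p\), then \(A\succeq\Gamma(\Delta)\).
\item Suppose \(V\) is the zero locus of any family in \(L(\Delta)\), and
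\(f\in L(2\Delta)\). If \(p\) is odd and good for \(2\Delta\), then
\(A\succeq\Gamma(2\Delta)\).
\end{enumerate}
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:prelim} collects the results that we quote. In
\S\ref{sec:perturb} we study the effect of one perturbation.
Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and the
applications are in \S\ref{sec:applications}.

\section{Notation, conventions, and known results}\label{sec:prelim}

A variety is a separated \(k\)-scheme of finite type. We use the middle
perversity \cite{BBD82}, and write \(h^i_c\) for \(\dim\HH^i_c\).
Tensoring with \(\cL(f)\) is t-exact.

\subsection{Perverse sheaves}

The first lemma is the generic vanishing theorem of Katz and Laumon.

\begin{lemma}\label{lem:generic}
Let \(U\) be affine and let \(u\colon U\to\A^N\) be quasi-finite.
\begin{enumerate}
\item If \(\cP\) is perverse on \(U\), then for \(a\) in a dense open
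subset of \(k^N\), the groups \(\HH^i_c(U;\cP\otimes\cL(a\cdot u))\)
vanish for \(i\neq0\), and have constant dimension for \(i=0\).
\item If \(\cF\in D^b_c(U;\Lambda)\), then for general \(a\) and all
\(b\),
\[
\HH^b_c(U;\cF\otimes\cL(a\cdot u))\simeq
\HH^0_c(U;\pH^b(\cF)\otimes\cL(a\cdot u)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functor \(Ru_!\) is t-exact \cite[4.1.3]{BBD82}, and so is the
Fourier transform \cite{KL85,Lau87}. The Fourier transform of
\(Ru_!\cP\) has stalk \(R\Gamma_c(U;\cP\otimes\cL(a\cdot u))[N]\) at
\(a\). Being perverse, it is a local system placed in degree \(-N\) on a
dense open set. This proves (i). Part (ii) follows from (i) and the
spectral sequence of the perverse filtration.
\end{proof}

Let \(\overline\eta\) be a geometric generic point of the strict
localization of \(\A^1\) at \(0\). We call the stalk of a sheaf at
\(\overline\eta\) its \emph{nearby fiber}. The second lemma is the case
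of \cite[Lemma~3.1]{WZ25} that we need.

\begin{lemma}\label{lem:special}
Let \(\cP\) be perverse on an affine variety \(U\), and let \(g\) be a
regular function. Put
\(\mathcal Q=R\mathrm{pr}_{2!}(\mathrm{pr}_1^*\cP\otimes\cL(ag))\), where
\(a\) is the coordinate on the second factor of \(U\times\A^1\). Then
\(\HH^0_c(U;\cP)\) injects into the nearby fiber of
\(\cH^0(\mathcal Q)\).
\end{lemma}

\begin{proof}
By Artin's theorem, \(\mathcal Q[1]\) lies in
\({}^{\mathrm p}D^{\geq0}\). Hence \(\cH^0(\mathcal Q)\) has no nonzero
section supported at a point. Its stalk at \(0\) is \(\HH^0_c(U;\cP)\).
\end{proof}

Let \(\cP\) be perverse on \(\A^1\), of generic rank \(\rho\). Then
\(\HH^i_c(\A^1;\cP)=0\) for \(i\neq0,1\). The
Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{eq:gos}
\chi_c(\A^1;\cP)=\Sw_\infty-\rho+\sum_{x\in\A^1}\delta_x,\qquad
\delta_x=\rho+\Sw_x-\dim\cH^{-1}(\cP)_x+\dim\cH^0(\cP)_x .
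\end{equation}
The sheaf \(\cH^{-1}(\cP)\) has no punctual sections. Therefore
\(\dim\cH^{-1}(\cP)_x\leq\rho\) and
\(\delta_x\geq\dim\cH^0(\cP)_x\).

We shall also use Laumon's theorem that \(\chi=\chi_c\) for every
constructible complex \cite{Lau81}; see also \cite{IZ13}.

\subsection{Newton polygons}\label{sec:slopes}

When slopes are discussed, \(k=\overline{\mathbb F}_p\) and
\(\Lambda=\Ql\), which we identify with \(\overline{\mathbb Q}_p\).
Complexes carry a Weil structure over some \(\mathbb F_q\). The
\emph{slope} of an eigenvalue \(\alpha\) of the geometric Frobenius of
\(\mathbb F_q\) is \(\ord_q(\alpha)\). It is unchanged when \(q\) is
enlarged. Define the multiset
\[
\Sigma(U;\cF)=\{\,s-i/2:\ i\in\mathbb Z,\ s\text{ a slope of }
\HH^i_c(U;\cF)\,\}.
\]
The relation \(\succeq\) is transitive. Moreover \(A\succeq A'\) whenever
there is an injection \(\iota\colon A\to A'\) with \(\iota(s)\leq s\) for
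all \(s\).

\begin{proposition}[Deligne {\cite[1.10.7]{Del80}}; see
{\cite[\S2.2]{WZ25}}]\label{prop:deligne}
Let \(\mathcal E\) be a lisse Weil sheaf on a dense open subset of
\(\A^1\). If the multiset of slopes of \(\mathcal E\) at every closed
point is \(\succeq\Gamma\), then so is the multiset of slopes of its
nearby fiber.
\end{proposition}

\section{Perturbation by a power}\label{sec:perturb}

Throughout this section, \(m\geq1\) is prime to \(p\).

\subsection{Perverse sheaves on the line}

Let \(\cP\) be perverse on \(\A^1\), with coordinate \(x\). By
Lemma~\ref{lem:generic}, applied to \(u=x^m\), the spaces
\(\HH^0_c(\A^1;\cP\otimes\cL(ax^m))\) form a local system
\(\mathcal E(\cP)\) on a dense open subset of the \(a\)-line, and the
other cohomology groups vanish there. Let \(E(\cP)\) be its nearby fiber
at \(a=0\). Because of this vanishing, \(E\) is an exact functor.

Put \(G=E(\Lambda[1])\). It has dimension \(m-1\). Over \(\mathbb F_q\)
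with \(m\mid q-1\), the sheaf \(\mathcal E(\Lambda[1])\) is the sum of
the Kummer sheaves of the nontrivial characters of order dividing \(m\),
each twisted by a Gauss sum. The Gauss sums of two inverse characters
have product \(\pm q\). So for \(m\geq2\), some slope of \(G\) is at most
\(1/2\).

\begin{lemma}\label{lem:line}
Let \(\cP\) be perverse on \(\A^1\).
\begin{enumerate}
\item There are a canonical perverse subsheaf \(\cP'\subset\cP\), an
injection \(\HH^0_c(\A^1;\cP)\hookrightarrow E(\cP')\), and an exact
sequence
\[
0\to E(\cP')\to E(\cP)\to\HH^1_c(\A^1;\cP)(1)\otimes G\to0 .
\]
These are compatible with Frobenius if \(\cP\) has a Weil structure. In
particular,
\[
\dim E(\cP)\geq h^0_c(\cP)+(m-1)\,h^1_c(\cP).
\]
\item If \(\cP\) has generic rank \(\rho\), then
\[
\dim E(\cP)\geq\delta_0+(m-1)\rho
\geq\dim\cH^0(\cP)_0+(m-1)\dim\cH^{-1}(\cP)_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
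(i) Put \(C=\HH^1_c(\A^1;\cP)(1)\). For a vector space \(W\), viewed as a
constant sheaf, Poincar\'e duality gives
\[
\Hom(\cP,W[1])=\Hom\bigl(R\Gamma_c(\A^1;\cP),W(-1)[-1]\bigr)=\Hom(C,W).
\]
So there is a universal map \(\cP\to C[1]\) to a constant perverse sheaf.
Since \(\Lambda[1]\) is simple, its image is \(C'[1]\) for a subspace
\(C'\subset C\). Universality forces \(C'=C\). Let \(\cP'\) be the
kernel. Applying the exact functor \(E\) to
\[
0\to\cP'\to\cP\to C[1]\to0
\]
gives the stated sequence.

The complex \(C[1]\) has compactly supported cohomology only in degree
\(1\). Hence \(\HH^0_c(\A^1;\cP')=\HH^0_c(\A^1;\cP)\). By
Lemma~\ref{lem:special}, this space injects into \(E(\cP')\). All the
maps are canonical, so they commute with Frobenius.

(ii) The generic stalk of \(\cP\) is a direct sum of irreducible
representations \(M\) of the wild inertia group at infinity, and each
\(M\) has a single break \cite[Chapter~1]{Kat88}. Suppose that
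\(M\otimes\cL(ax^m)\) has break \(<m\) for some \(a\). For \(a'\neq a\),
the sheaf \(\cL((a'-a)x^m)\) has break \(m\), so
\(M\otimes\cL(a'x^m)\) has break exactly \(m\). Thus, for all but
finitely many \(a\), all breaks of \(\cP\otimes\cL(ax^m)\) are at least
\(m\), and its Swan conductor at infinity is at least \(m\rho\). The
twist does not change the numbers \(\delta_x\). Now apply \eqref{eq:gos}
to \(\cP\otimes\cL(ax^m)\), whose Euler characteristic is
\(\dim E(\cP)\) for general \(a\).
\end{proof}

\subsection{Complexes on a variety}

\begin{proposition}\label{prop:step}
Let \(U\) be any variety, \(\cF\in D^b_c(U;\Lambda)\), and \(g\) a
regular function on \(U\). Assume \(m\geq2\) and
\((m-1)^{-1}\leq t\leq m-1\). Then, for all but finitely many
\(a\in k\):
\begin{enumerate}
\item \(B_t(U;\cF)\leq B_t(U;\cF\otimes\cL(ag^m))\);
\item \(B_t(\{g=0\};\cF)\leq B_t(U;\cF\otimes\cL(ag^m))\).
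\end{enumerate}
\end{proposition}

\begin{proof}
Put \(\cP^b=\pH^b(Rg_!\cF)\). By the projection formula and
Lemma~\ref{lem:generic}(ii), for general \(a\),
\begin{equation}\label{eq:twisted}
\HH^b_c(U;\cF\otimes\cL(ag^m))\simeq\mathcal E(\cP^b)_a .
\end{equation}
So the right side of (i) and (ii) equals \(\sum_bt^b\dim E(\cP^b)\).

The perverse spectral sequence gives exact sequences
\begin{equation}\label{eq:untwisted}
0\to\HH^1_c(\A^1;\cP^{b-1})\to\HH^b_c(U;\cF)\to\HH^0_c(\A^1;\cP^b)\to0 .
\end{equation}
Hence
\[
B_t(U;\cF)=\sum_bt^b\bigl(h^0_c(\cP^b)+t\,h^1_c(\cP^b)\bigr).
\]
As \(t\leq m-1\), Lemma~\ref{lem:line}(i) gives (i).

By proper base change, \(R\Gamma_c(\{g=0\};\cF)\) is the stalk of
\(Rg_!\cF\) at \(0\). Therefore
\[
B_t(\{g=0\};\cF)\leq\sum_bt^b\bigl(\dim\cH^0(\cP^b)_0
+t^{-1}\dim\cH^{-1}(\cP^b)_0\bigr).
\]
As \(t^{-1}\leq m-1\), Lemma~\ref{lem:line}(ii) gives (ii).
\end{proof}

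\begin{variant}\label{var:slopes}
Assume \(m\geq2\), and adopt the conventions of \S\ref{sec:slopes}. If
\(\Sigma(U;\cF\otimes\cL(ag^m))\succeq\Gamma\) for all but finitely many
\(a\in k\), then \(\Sigma(U;\cF)\succeq\Gamma\).
\end{variant}

\begin{proof}
Twist \(\mathcal E(\cP^b)\) by a constant rank one Weil sheaf of slope
\(-b/2\), and let \(\mathcal E\) be the direct sum over \(b\). By
\eqref{eq:twisted}, the slopes of \(\mathcal E\) at a general point \(a\)
form the multiset \(\Sigma(U;\cF\otimes\cL(ag^m))\). Let \(A'\) be the
multiset of slopes of the nearby fiber of \(\mathcal E\).
Proposition~\ref{prop:deligne} gives \(A'\succeq\Gamma\).

By \eqref{eq:untwisted}, the elements of \(\Sigma(U;\cF)\) are of two
kinds.
\begin{itemize}
\item A slope \(s\) of \(\HH^0_c(\A^1;\cP^b)\) contributes \(s-b/2\). By
Lemma~\ref{lem:line}(i), the same number occurs in \(A'\), coming from
the subspace \(E((\cP^b)')\).
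\item A slope \(s\) of \(\HH^1_c(\A^1;\cP^b)\) contributes
\(s-(b+1)/2\). Let \(\gamma\leq1/2\) be a slope of \(G\). The quotient of
\(E(\cP^b)\) in Lemma~\ref{lem:line}(i) contributes to \(A'\) the number
\(s-1+\gamma-b/2\), which is at most \(s-(b+1)/2\).
\end{itemize}
This defines an injection \(\Sigma(U;\cF)\to A'\) that does not increase
values. Hence \(\Sigma(U;\cF)\succeq A'\succeq\Gamma\).
\end{proof}

\section{Semicontinuity of the total Betti number}\label{sec:proof}

We prove Theorem~\ref{thm:main}. For \(Z\subset U\) closed and
\(h\in\cV\), write \(\beta(Z,h)=B_t(Z;\cF\otimes\cL(h))\). Put
\(\cP^b=\pH^b(\cF)\).

\subsection{Compact supports}\label{sec:compact}

\emph{Step 1: removing the equations.}
Let \(V_j\) be the zero locus of \(f_1,\dots,f_j\), so that \(V_0=U\) and
\(V_r=V\). Given \(h\in\cV\), apply Proposition~\ref{prop:step}(ii) on
\(V_{j-1}\), with \(g=f_j\). This gives \(a\in k\) with
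\[
\beta(V_j,h)\leq\beta(V_{j-1},h+af_j^m),
\]
and \(h+af_j^m\) again lies in \(\cV\). Doing this for \(j=r,\dots,1\),
we find \(f'\in\cV\) with \(\beta(V,f)\leq\beta(U,f')\).

\emph{Step 2: concentrating the cohomology.}
Choose \(g_1,\dots,g_N\) as in the definition of thickness. The map
\((g_1^m,\dots,g_N^m)\) is quasi-finite. By Lemma~\ref{lem:generic},
there is a dense open \(\Omega\subset k^N\) such that for
\(a\in\Omega\), every complex \(\cP^b\otimes\cL(f'+\sum a_ig_i^m)\) has
compactly supported cohomology only in degree \(0\).

Let \(\Omega_i\) be the projection of \(\Omega\) to the first \(i\)
coordinates; it is open. If \((a_1,\dots,a_{i-1})\in\Omega_{i-1}\), then
\((a_1,\dots,a_i)\in\Omega_i\) for all but finitely many \(a_i\).
Proposition~\ref{prop:step}(i) also excludes only finitely many values of
\(a_i\). So we can choose \(a_1,\dots,a_N\) in turn, with \(a\in\Omega\),
in such a way that \(\beta(U,\cdot)\) never decreases. For
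\(f''=f'+\sum a_ig_i^m\) we get
\[
\beta(U,f')\leq\beta(U,f'')=\sum_bt^b\,h^0_c(U;\cP^b\otimes\cL(f'')).
\]

\emph{Step 3: passing to the general member.}
A basis of \(\cV\) defines a quasi-finite map from \(U\) to an affine
space. By Lemma~\ref{lem:generic}, there is a dense open
\(\cV^\circ\subset\cV\) on which each number
\(h^0_c(U;\cP^b\otimes\cL(\varphi))\) is constant, and on which
\begin{equation}\label{eq:general}
\beta(U,\varphi)=\sum_bt^b\,h^0_c(U;\cP^b\otimes\cL(\varphi))
=\sum_bt^b\,\chi_c(U;\cP^b\otimes\cL(\varphi)).
\end{equation}
Fix \(\varphi\in\cV^\circ\). A general point of the line through \(f''\)
and \(\varphi\) lies in \(\cV^\circ\). Lemma~\ref{lem:special}, applied
to \(\cP^b\otimes\cL(f'')\) and \(g=\varphi-f''\), therefore gives
\[
h^0_c(U;\cP^b\otimes\cL(f''))\leq h^0_c(U;\cP^b\otimes\cL(\varphi)).
\]
Summing over \(b\) yields \(\beta(U,f'')\leq\beta(U,\varphi)\). This
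proves the first assertion of the theorem.

\subsection{Ordinary cohomology}

Put \(\cG=\cF|_V\), and let \(\mathbb D\) denote Verdier duality on
\(V\). The restriction of \(\cV\) to \(V\) is \(m\)-thick. Apply
\S\ref{sec:compact} to the variety \(V\), the complex \(\mathbb D\cG\)
and the parameter \(1/t\), with no equations. Using \eqref{eq:general}
and \(\pH^{-b}(\mathbb D\cG)=\mathbb D\,\pH^b(\cG)\), we obtain, for
general \(\varphi\),
\begin{align*}
\sum_it^i\dim\HH^i(V;\cG\otimes\cL(f))
&=B_{1/t}(V;\mathbb D\cG\otimes\cL(-f))\\
&\leq\sum_bt^b\,\chi_c\bigl(V;\mathbb D(\pH^b(\cG)\otimes\cL(\varphi))\bigr).
\end{align*}
By duality and Laumon's theorem,
\(\chi_c(V;\mathbb D\mathcal K)=\chi(V;\mathcal K)=\chi_c(V;\mathcal K)\)
for every complex \(\mathcal K\). So the last sum equals
\(\beta(V,\varphi)\), by \eqref{eq:general} on \(V\). The first assertion
of the theorem bounds this by the general value of \(\beta(U,\cdot)\).
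This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Bounds for exponential sums and varieties}\label{sec:applications}

\subsection{Exponential sums}\label{sec:toric}

We use the following theorem of Adolphson and Sperber
\cite[Theorem~1.8, (1.9)]{AS87}; an \(\ell\)-adic proof is in
\cite[\S5.4]{WZ25}. For \(\varphi\in L(\Delta)\),
\begin{equation}\label{eq:as}
|\chi_c(\Gm^n;\cL(\varphi))|\leq\Delta^n .
\end{equation}
It is stated there over \(\overline{\mathbb F}_p\), with
\(\Ql\)-coefficients. It extends to \(k\) by constructibility, because
the family \(L(\Delta)\) is defined over \(\mathbb F_p\). It extends to
finite \(\Lambda\), because reduction modulo \(\ell\) preserves Euler
characteristics.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The map \((x^{u_1},\dots,x^{u_n})\colon\Gm^n\to\A^n\) is quasi-finite, so
the space \(L(\Delta)\) is \(m\)-thick. Apply Theorem~\ref{thm:main} with
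\(\cF=\Lambda[n]\), \(r=0\) and \(t=m-1\). Since \(\cF\) is perverse,
\eqref{eq:general} shows that the bound is
\(|\chi_c(\Gm^n;\cL(\varphi))|\). Now use \eqref{eq:as}. The statement on
L-functions follows from Grothendieck's trace formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For each \(p\), choose \(m\in\{2,3\}\) prime to \(p\). The polytope
\(\Delta\) contains \(0\) and \(n\) linearly independent lattice points,
so \(d\Delta\) is \(m\)-thick for \(d\geq3\). Theorem~\ref{thm:toric}
gives \(E_c(d\Delta)\leq(d\Delta)^n\). A nondegenerate polynomial, which
exists for large \(p\), attains this value \cite{AS89,DL91}.

Now let \(V\subset\A^n\) have dimension \(n-r\) and be cut out by \(r\)
equations of degree \(\leq d\). The complex \(\Ql[n-r]\) is perverse on
\(V\). Apply Theorem~\ref{thm:main} with \(U=V\), taking for \(\cV\) the
polynomials of degree \(\leq d\). For every \(f\in\cV\) and general
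\(\varphi\), we get
\[
B_c(V;\cL(f))\leq h_c^{n-r}(V;\cL(\varphi)).
\]
By \cite[\S5.3]{WZ25}, the right side is at most
\[
\sum_{i=0}^r\binom ni\binom{n-i}{n-r}(d-1)^{n-i}
=\binom nr(d-1)^{n-r}\sum_{i=0}^r\binom ri(d-1)^{r-i}
=\binom nr(d-1)^{n-r}d^r .
\]
Equality holds for general \((V,\varphi)\) when \(p\nmid d\), by a
theorem of Katz \cite{Kat80}, as recalled in \cite[\S5.3]{WZ25}.
\end{proof}

The next statement interpolates between Theorem~\ref{thm:toric} and the
bound \(2^n\Delta^n\) of \cite{WZ25}.

\begin{variant}\label{var:thin}
Let \(m\geq2\) be prime to \(p\). Suppose \(\Delta\) contains linearly
independent vectors \(u_1,\dots,u_c\), \(mu_{c+1},\dots,mu_n\), with all
\(u_i\in\mathbb Z^n\). Then \(B_c(\Gm^n;\cL(f))\leq2^c\Delta^n\) for
every \(f\in L(\Delta)\). The constant \(2^c\) is optimal.
\end{variant}

\begin{proof}
We first show that if \(g\) is invertible on a variety \(U\), then for
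general \(a\),
\[
B_c(U;\cF)\leq2B_c(U;\cF\otimes\cL(ag)).
\]
The sheaves \(\cP^b=\pH^b(Rg_!\cF)\) are extensions by zero from \(\Gm\).
So their generic ranks satisfy \(h^1_c(\cP^b)\leq\rho\leq\delta_0\).
Lemma~\ref{lem:line}, with exponent \(1\), shows that \(h^0_c(\cP^b)\)
and \(h^1_c(\cP^b)\) are each at most \(\dim E(\cP^b)\). The claim
follows from \eqref{eq:twisted} and \eqref{eq:untwisted}.

Now argue as in Step~2 of \S\ref{sec:compact}. Perturb \(f\) by
\(x^{u_i}\) for \(i\leq c\), losing a factor \(2\) each time, and by
\(x^{mu_i}\) for \(i>c\), losing nothing. The resulting sum has
cohomology in one degree, and \eqref{eq:as} applies.

For optimality, let the \(u_i\) be the standard basis, let \(\Delta\) be
the simplex spanned by \(0\) and the given vectors, and let
\(f=\sum_{i>c}x_i^m\). Then \(B_c=2^cm^{n-c}\) and \(\Delta^n=m^{n-c}\).
\end{proof}

\begin{example}\label{ex:thin}
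Thickness cannot be dropped even when \(\Delta\) is exactly the Newton
polytope of \(f\). Let \(l_1,l_2\) be general affine linear forms in
\(x_1,x_2\), and let \(f=x_3l_1l_2\) on \(\Gm^3\). Then \(\Delta^3=4\).
The curve \(C=\{l_1l_2=0\}\subset\Gm^2\) has two components, and
\(\chi_c(C)=-3\). Integrating over \(x_3\) gives an exact sequence
\[
\cdots\to\HH^i_c(\Gm^3;\cL(f))\to\HH^{i-2}_c(C)(-1)\to\HH^i_c(\Gm^2)\to\cdots .
\]
So the sum has Euler characteristic \(-3\), and \(\HH^4_c\neq0\). Its
total Betti number is therefore at least \(5\).
\end{example}

\subsection{Varieties}\label{sec:varieties}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
Finitely many of the equations suffice to define \(V\). Betti numbers
with \(\Ql\)-coefficients are bounded by those with
\(\mathbb F_\ell\)-coefficients, so we treat the latter.

In characteristic \(0\), spread \(V\) out over a finitely generated
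\(\mathbb Z\)-algebra. By constructibility and generic base change, there
is a geometric fiber of odd characteristic, different from \(\ell\), with
the same Betti numbers as \(V\). Thus we may assume \(p>0\), and enlarge
\(\mathbb F_\ell\) to \(\Lambda\). Note that \(p\nmid m\).

(i) The space \(L(m\Delta)\) is \(m\)-thick and contains the \(m\)-th
power of each equation. By Theorem~\ref{thm:main} with \(f=0\) and
\(t=1\), and then Theorem~\ref{thm:toric},
\[
b(V)\leq B_c(\Gm^n;\cL(\varphi))\leq(m\Delta)^n=m^n\Delta^n .
\]

(ii) In the same way, \(b(V)\leq B_c(\A^n;\cL(\varphi))\) for a general
polynomial \(\varphi\) of degree \(md\). Write \(\A^n\) as the disjoint
union of its coordinate tori. By Theorem~\ref{thm:toric}, a torus of
dimension \(j\) contributes at most \((md)^j\). Excision gives
\(b(V)\leq\sum_j\binom nj(md)^j=(md+1)^n\).
\end{proof}

\subsection{Newton polygons}\label{sec:newton}

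We need the Hodge bound in the middle degree. Suppose \(p\) is good for
\(\Delta\). Then for every \(h\in L(\Delta)\), the multiset of slopes of
\(\HH^n_c(\Gm^n;\cL(h))\) is \(\succeq\Gamma(\Delta)\). This is due to
Adolphson and Sperber \cite{AS89} for nondegenerate \(h\), and to Wan and
Zhang \cite[\S5.4]{WZ25} in general.

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
The multiset \(A\) is \(\Sigma(V;\cL(f)[n])\).

(i) For \(a\in k^i\), put \(f_a=f+\sum_{e\leq i}a_ex^{mu_e}\). By
Lemma~\ref{lem:generic}, there is a dense open \(\Omega\subset k^n\) on
which \(\cL(f_a)\) has cohomology only in degree \(n\). Let \(\Omega_i\)
be its projection to the first \(i\) coordinates. We claim that
\[
\Sigma(\Gm^n;\cL(f_a)[n])\succeq\Gamma(\Delta)\qquad\text{for all }
a\in\Omega_i .
\]
For \(i=n\), this is the middle degree bound. A point of \(\Omega_{i-1}\)
extends to a point of \(\Omega_i\) for all but finitely many \(a_i\), so
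Variant~\ref{var:slopes} passes from \(i\) to \(i-1\). The case \(i=0\)
is the assertion.

(ii) Let \(f_1,\dots,f_r\in L(\Delta)\) define \(V\). On
\(U=\Gm^n\times\A^r\), with coordinates \((x,y)\), put
\(W=f+\sum y_jf_j\). Integrating over \(y\) gives
\[
R\Gamma_c(U;\cL(W))\simeq R\Gamma_c(V;\cL(f))(-r)[-2r].
\]
The twist and the shift cancel in the definition of \(\Sigma\), so
\(A=\Sigma(U;\cL(W)[n])\).

For \(a\in(k^\times)^r\), complete the square in each \(y_j\):
\[
W+\sum_ja_jy_j^2=\sum_ja_j\Bigl(y_j+\frac{f_j}{2a_j}\Bigr)^2+h_a,\qquad
h_a=f-\sum_j\frac{f_j^2}{4a_j}\in L(2\Delta).
\]
The complex \(R\Gamma_c(\A^1;\cL(a_jy^2))\) is one-dimensional, of slope
\(1/2\), and lies in degree \(1\). By the K\"unneth formula, and by (i)
for the \(2\)-thick polytope \(2\Delta\),
\[
\Sigma\Bigl(U;\cL\bigl(W+\textstyle\sum_ja_jy_j^2\bigr)[n]\Bigr)
=\Sigma(\Gm^n;\cL(h_a)[n])\succeq\Gamma(2\Delta).
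\]
Applying Variant~\ref{var:slopes} to \(g=y_r,\dots,y_1\) in turn removes
the terms \(a_jy_j^2\), and gives \(A\succeq\Gamma(2\Delta)\).
\end{proof}

\end{document}
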